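\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf n}

\title{A sharp collapse transition for a translation-invariant excited random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study an excited random walk on $\Z^d$ with no prescribed centre. At each new site it is pushed toward a centre built from its own trajectory, and this centre moves a distance $k^{-\theta}$ toward the $k$-th new site. For every $d\ge3$ we prove that the walk is recurrent if and only if $\theta\ge(d-1)/(2d)$. Above this value the range is asymptotically a Euclidean ball with radius of order $n^{1/(d+1)}$, and the local times form a cone. Below it we compute the range and displacement exponents, which interpolate between the diffusive and the collapsed values. We also prove the shape theorem, for every $d\ge2$, for the walk excited toward the geometric median of its own range.
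\end{abstract}

\section{Introduction}

The excited random walk of Benjamini and Wilson \cite{BW} is biased only when it leaves a site for the first time. Kozma \cite{Kozma2007} considered biases pointing to the origin and conjectured that the range has a limit shape at scale $n^{1/(d+1)}$. This was recently proved by Singh \cite{Singh} for a radial bias, by Nguyen \cite{Nguyen} for a bias producing the $\ell^1$ ball, and by Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS} for all norms, with fluctuation bounds. In all these models the centre of the shape is written into the environment. The walk collapses whatever the strength of the bias, so there is no phase transition.

Much of the interest in Kozma's model comes from the once-reinforced random walk, whose rule singles out no site. For $d\ge3$, Beffara and Sidoravicius conjectured that it passes from a transient phase to a recurrent one, in which it gathers spontaneously into a region of radius $n^{1/(d+1)}$ (see \cite{Beffara,Kozma2013}). A transition is known on certain trees \cite{KS}. On $\Z^d$, Elboim and Kozma \cite{EK} proved transience for weak reinforcement when $d\ge6$, and Bou-Rabee and Peres \cite{BP} proved the lower bound $cn^{d/(d+1)}$ on the expected range. The collapsed phase remains conjectural. A collapse with this exponent and without a prescribed centre is known for the planar rotor walk \cite{BPE}, which is deterministic given its initial rotors.

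In this paper we let Kozma's walk find its own centre, and we obtain both phases. The resulting family of walks is translation invariant. For every $d\ge3$ it has a transient phase and a recurrent phase with a shape theorem at scale $n^{1/(d+1)}$. We find the critical point, decide recurrence at that point, and compute the exponents throughout the transient phase. To our knowledge this is the first translation-invariant self-attracting walk on $\Z^d$ for which a transition between these two phases is proved. The closest earlier model with a self-generated centre is that of Comets, Menshikov, Volkov and Wade \cite{CMVW}, in which every step is biased relative to the centre of mass of the trajectory.

\paragraph{Scope.} We do not prove the conjecture for the once-reinforced walk. Our interaction is not local, and the parameter of the transition is the mobility of the centre, not the strength of the bias. The case $d=2$, $\theta<1/4$ is also left open.

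\section{Model and main results}

Fix $d\ge2$ and $0<\beta\le1/d$. Let $|x|$ be the Euclidean norm, $v_d$ the volume of the unit ball, and $D_s=\{x\in\Z^d:|x|<s\}$. Put $\bn(x)=x/|x|$ and $\bn(0)=0$. For $u=(u^1,\dots,u^d)$ with $|u|\le1$, define a law on nearest-neighbour steps, with mean $-\beta u$, by
\[
 q_u(\pm e_i)=\frac1{2d}\mp\frac{\beta u^i}2 .
\]
The walk $X$ starts at $0$ and has natural filtration $(\F_n)$. Let $x_1=0,x_2,\dots$ be the distinct sites it visits, in order, and let $t_k$ be the time of the first visit to $x_k$. At time $t_k$ the walk steps according to $q_{u_k}$. At all other times it steps to a uniform neighbour. The direction $u_k$ and the centre $m_k\in\R^d$, with $m_0=0$, are given by one of two rules.
\begin{itemize}
\item[(R$_\theta$)] For a fixed $\theta\ge0$, set $u_k=\bn(x_k-m_{k-1})$ and $m_k=m_{k-1}+k^{-\theta}u_k$.
\item[(M)] Let $m_k$ minimize $F_k(m):=\sum_{i\le k}|x_i-m|$, and set $u_k=\bn(x_k-m_k)$. If there is a segment of minimizers, take its midpoint.
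\end{itemize}
Under (R$_\theta$), the walker and the centre are pulled toward each other at every discovery. This recursion is the standard online estimator of the geometric median \cite{CCZ}, while (M) uses the exact median. Both rules commute with translations. Freezing the centre at $0$ gives the radially excited walk of \cite{Singh}.

Write
\[
 A_n=\{X_0,\dots,X_{n-1}\},\qquad K_n=\sharp A_n,\qquad T_n(z)=\sum_{j<n}\one_{\{X_j=z\}},
\]
and set
\[
 \theta_c=\frac{d-1}{2d},\qquad r_n=\Big(\frac{(d+1)\,n}{2d\beta v_d}\Big)^{1/(d+1)} .
\]

\begin{theorem}[Collapse transition]\label{thm:main}
Under rule {\rm(R$_\theta$)}, the following hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item If $d\ge2$ and $\theta>\theta_c$, then for every $\eps\in(0,1)$ we have $D_{(1-\eps)r_n}\subset A_n\subset D_{(1+\eps)r_n}$ for all large $n$, and
\[
 \frac1{r_n}\sup_{z\in\Z^d}\big|T_n(z)-2d\beta(r_n-|z|)_+\big|\longrightarrow0 .
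\]
\item If $d\ge2$ and $\theta=\theta_c$, then every site is visited infinitely often.
\item If $d\ge3$ and $0\le\theta<\theta_c$, then $K_n=n^{\alpha+o(1)}$ and $|X_n|=n^{\nu+o(1)}$, where
\[
 \alpha=\frac{d-1}{d-1+2\theta},\qquad \nu=\frac{d-1-2\theta(d-2)}{2(d-1+2\theta)} .
\]
\end{enumerate}
In particular, for $d\ge3$ the walk is recurrent if $\theta\ge\theta_c$ and transient if $\theta<\theta_c$.
\end{theorem}

The pair $(\alpha,\nu)$ equals $(1,\frac12)$ at $\theta=0$ and tends to $(\frac d{d+1},\frac1{d+1})$ as $\theta\uparrow\theta_c$. Our second result concerns the rule with no mobility parameter.

\begin{theorem}[Excitation toward the median]\label{thm:median}
Under rule {\rm(M)}, the conclusions of Theorem~\ref{thm:main}(i) hold almost surely for every $d\ge2$.
\end{theorem}

The proof goes as follows. We first bound from below the rate at which sites are discovered, whatever the shape of the range. This keeps the walker close to its centre, however the centre moves, and replaces the annulus estimate of \cite{Singh}, which needs a fixed centre. We then show that under (R$_\theta$) the centre is a martingale up to a small error. When the centre moves much less than the radius of the range, the rigidity argument of \cite{Singh} gives the ball. In the opposite case, we determine the width of the range around the path of the centre by a self-improving estimate.

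The letters $c,C$ denote positive constants depending only on $d,\beta,\theta$. Their values may change from one line to the next.

\section{Proof of the main results}

\subsection*{Step 1. Martingales}

Let $I_j=\one_{\{X_j\notin A_j\}}$ and define the $\F_j$-measurable vectors
\[
 c_j=m_{K_{j+1}},\qquad Y_j=X_j-c_j,\qquad U_j=I_j\,u_{K_{j+1}} .
\]
Both rules satisfy
\begin{equation}\label{eq:rule}
 |Y_{j+1}|\le\max(1,|X_{j+1}-c_j|),\qquad U_j=I_j\,\bn(Y_j)\ \text{ whenever }|Y_j|>1 .
\end{equation}
For (R$_\theta$) this holds because the centre moves straight toward the new site, by at most $1$. For (M), add the inequalities $F_k(m_k)\le F_k(m_{k-1})$ and $F_{k-1}(m_{k-1})\le F_{k-1}(m_k)$.

The vectors $\xi_j=X_{j+1}-X_j+\beta U_j$ are martingale differences, with $|\xi_j|\le2$ and conditional covariance
\begin{equation}\label{eq:cov}
 \Sigma_j=\tfrac1d\,\mathrm{Id}-\beta^2U_jU_j^{\mathsf T}.
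\end{equation}
Let $\Delta$ be the generator of simple random walk, and let $\nabla f(x)$ have coordinates $\frac12(f(x+e_i)-f(x-e_i))$. Then
\begin{equation}\label{eq:dynkin}
 \E[f(X_{j+1})\mid\F_j]-f(X_j)=\Delta f(X_j)-\beta U_j\cdot\nabla f(X_j).
\end{equation}
Let $G$ be the Green function of simple random walk if $d\ge3$, and minus its potential kernel if $d=2$. Thus $\Delta G=-\one_{\{0\}}$. Put $H(y)=\frac{2\beta}{v_d}\,y/|y|^d$ and $H(0)=0$. By \cite[Theorems 4.3.1 and 4.4.4]{LL},
\begin{equation}\label{eq:green}
\begin{gathered}
 |G(x)|\le C\log(2+|x|),\qquad |G(x\pm e_i)-G(x)|\le C(1+|x|)^{1-d},\\
 -\beta\nabla G(x)=H(x)+O\big((1+|x|)^{-d}\big).
\end{gathered}
\end{equation}
For a finite set $B\subset\Z^d$ and $x\in\R^d$, splitting the sum at distance $(\sharp B)^{1/d}$ from $x$ gives
\begin{equation}\label{eq:sum}
 \sum_{z\in B}(1+|x-z|)^{-p}\le C(\sharp B)^{1-p/d},\qquad p\in\{1,d-1\}.
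\end{equation}

\medskip\noindent\textbf{Heuristic for the critical point.} A collapsed range with $K=r^d$ sites is reached at a time $n\approx r^{d+1}$. The sum $\sum_{k\le K}u_k$ is nearly a martingale, of size $\sqrt n$, because $X_n+\beta\sum_{k\le K_n}u_k$ is one. So the centre moves by about $K^{-\theta}\sqrt n=r^{(d+1)/2-d\theta}$, and this is smaller than $r$ exactly when $\theta>\theta_c$. Otherwise the centre diffuses away and the range is a tube around its path. The width $\rho$ of the tube balances the time $\rho^{d+1}$ needed to fill a ball against the time $\rho^2K^{2\theta}$ the centre needs to cross it.

\medskip
Fix a time horizon $n$. A \emph{window} is an integer interval $W=[n_1,n_2)\subset[0,n)$. We write $|W|$ for its length and $J(W)=\sum_{j\in W}I_j$ for the number of discoveries in it. Put $w_j=(1+\beta K_{j+1}^{\theta})^{-1}$ under (R$_\theta$), and $w_j=0$ under (M). We use the following sequences $(f_j)$ of $\F_j$-measurable functions of $x$:
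\begin{itemize}
\item the coordinates of $x$ and of $w_jx$;
\item the functions $|x|$, $|x-c_j|$ and $|x-c_j|^2$;
\item $G(x-z)$, for $z\in\Z^d$ with $|z|\le n$;
\item $\Phi^s_j(x)=\sum_{z\in A_{j+1}\setminus D_s}G(x-z)$, for $s\in\{0,1,\dots,n\}$.
\end{itemize}

\begin{lemma}[Control of the martingales]\label{lem:noise}
Almost surely, for all large $n$, every sequence $(f_j)$ above and every window $W$,
\[
 \Big|\sum_{j\in W}\big(f_j(X_{j+1})-\E[f_j(X_{j+1})\mid\F_j]\big)\Big|\le C\Big(\big(1+\sum_{j\in W}a_j^2\big)\log n\Big)^{1/2},
\]
where $a_j=\max_{i,\pm}|f_j(X_j\pm e_i)-f_j(X_j)|$.
\end{lemma}

\begin{proof}
Fix $(f_j)$ and $n_1$, and let $Q$ denote the sum on the left as a process in $n_2$. By Hoeffding's lemma, $\exp(\lambda Q-\frac{\lambda^2}2\sum a_j^2)$ is a supermartingale for each $\lambda\in\R$. So, for given $v$, the probability that some $n_2$ has $\sum a_j^2\le v$ and $|Q|\ge C\sqrt{v\log n}$ is at most $2n^{-C^2/2}$. Since $a_j\le Cn$, we only need $O(\log n)$ dyadic values of $v$. There are $O(n^{d+1})$ choices of $(f_j)$ and $n_1$. The Borel--Cantelli lemma concludes.
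\end{proof}

From now on all estimates hold almost surely for large $n$, and we abbreviate
\[
 K=K_n,\qquad r=K^{1/d},\qquad \Lambda=1+\max_{j\le n}|Y_j| .
\]
The coordinate functions give, for every window,
\begin{equation}\label{eq:linear}
 \Big|X_{n_2}-X_{n_1}+\beta\sum_{j\in W}U_j\Big|\le C\sqrt{|W|\log n}.
\end{equation}

\subsection*{Step 2. The walker stays near its centre}

For $s\in\{0,\dots,n\}$ let
\[
 \Gamma_s=\log n+\sup_{x\in\Z^d}\sum_{z\in A_n\setminus D_s}(1+|x-z|)^{1-d}.
\]
The idea of bounding elapsed time through a potential of the visited set also appears in \cite{BP}. We need a version that holds on every window.

\begin{lemma}[Rate of discovery]\label{lem:rate}
If $|X_j|\ge s$ for all $j\in W$, then $|W|\le C\Gamma_sJ(W)+C\Gamma_s^2\log n$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_s$ and $J=J(W)$. For $j\in W$ we have $\Delta\Phi^s_j(X_j)=-1$. By \eqref{eq:green}, $\Phi_j^s$ changes by at most $C\Gamma$ across any edge. Hence \eqref{eq:dynkin} and Lemma~\ref{lem:noise} give
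\[
 \sum_{j\in W}\big(\Phi^s_j(X_{j+1})-\Phi^s_j(X_j)\big)\le-|W|+C\Gamma J+C\Gamma\sqrt{|W|\log n}.
\]
Telescope the left side separately for each site $z$. The sites of $A_{n_1}\setminus D_s$ contribute at least $-C\Gamma|X_{n_2}-X_{n_1}|$ in total. A site $z$ discovered during $W$ contributes $G(X_{n_2}-z)-G(0)\ge-C\log n\ge-C\Gamma$. By \eqref{eq:linear}, $|X_{n_2}-X_{n_1}|\le J+C\sqrt{|W|\log n}$. Thus $|W|\le C\Gamma(J+\sqrt{|W|\log n})$, and the claim follows.
\end{proof}

\begin{lemma}[Confinement]\label{lem:tether}
We have $\Lambda\le C\Gamma_0\log n$. Moreover, if $3\le s\le n$ and $|c_j|\le s/3$ for all $j<n$, then $\max_{j\le n}|X_j|\le s+C\Gamma_s\log n$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_0$ and $y=C_0\Gamma$, with $C_0$ a large constant. Suppose $|Y_{n_2}|>y$ for some $n_2\le n$. Let $n_1$ be minimal such that $|Y_j|>y$ for all $n_1\le j\le n_2$, and put $W=[n_1,n_2)$. By \eqref{eq:rule}, $|Y_{n_1}|\le y+1$, and $|Y_{j+1}|\le|X_{j+1}-c_j|$ for $j\in W$. For a unit vector $e$ we have $|x+e|\le|x|+\bn(x)\cdot e+1/(2|x|)$. So $\E[|X_{j+1}-c_j|\mid\F_j]\le|Y_j|-\beta I_j+1/(2y)$ on $W$. Lemmas~\ref{lem:noise} and~\ref{lem:rate} give
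\begin{align*}
 |Y_{n_2}|-|Y_{n_1}|&\le-\beta J(W)+\frac{|W|}{2y}+C\sqrt{|W|\log n}\\
 &\le-\frac{c|W|}{\Gamma}+C\Gamma\log n+\frac{|W|}{2y}+C\sqrt{|W|\log n}.
\end{align*}
If $C_0\ge1/c$, the right side is at most $C\Gamma\log n$ whatever the value of $|W|$.

For the second claim, repeat the argument with $|X_j|$ in place of $|Y_j|$, with $\Gamma=\Gamma_s$ and $y=s+C_0\Gamma$. When $|X_j|\ge s$ we have $|Y_j|>1$ and $\bn(Y_j)\cdot\bn(X_j)\ge\frac{|X_j|-|c_j|}{|X_j|+|c_j|}\ge\frac12$. So each discovery contributes a drift of at most $-\beta/2$.
\end{proof}

By \eqref{eq:sum}, $\Gamma_0\le Cr+\log n$. Lemma~\ref{lem:rate} with $W=[0,n)$ therefore forces $K\ge\sqrt n$ for large $n$. We conclude that
\begin{equation}\label{eq:apriori}
 n\le CKr,\qquad \Lambda\le Cr\log n .
\end{equation}

The next lemma is a moving-centre version of the quadratic martingale used in \cite{BNPS}.

\begin{lemma}[Distance at discovery]\label{lem:virial}
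For every window,
\begin{equation}\label{eq:virial}
 \sum_{j\in W}I_j|Y_j|\le C\big(|W|+\Lambda^2\log n\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:fat}
 \sum_{k\le K}|x_k-m_{k-1}|\le CKr .
\end{equation}
\end{lemma}

\begin{proof}
Let $b_j=|X_{j+1}-c_j|^2-|Y_{j+1}|^2$. By \eqref{eq:rule}, $b_j\ge-1$ and $U_j\cdot Y_j\ge I_j|Y_j|-2$. Since $\E[|X_{j+1}-c_j|^2\mid\F_j]=|Y_j|^2+1-2\beta U_j\cdot Y_j$, Lemma~\ref{lem:noise} gives
\[
 \sum_{j\in W}(2\beta U_j\cdot Y_j+b_j)\le|Y_{n_1}|^2+|W|+C\Lambda\sqrt{|W|\log n}.
\]
Hence $\sum_{j\in W}(I_j|Y_j|+(b_j)_+)\le C(|W|+\Lambda^2\log n)$, which contains \eqref{eq:virial}. If $t_k=j+1$, then $|x_k-m_{k-1}|\le|Y_{j+1}|+1+(b_j)_+$. Taking $W=[0,n)$ and using \eqref{eq:apriori} gives \eqref{eq:fat}.
\end{proof}

\subsection*{Step 3. A slow centre forces a ball}

The Green identity and the positivity argument at the nearest unvisited site in this step are those of \cite{Singh}; see also \cite{BNPS}. We give the details because our centre moves.

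\begin{lemma}[Local times]\label{lem:local}
Uniformly in $z\in\Z^d$ with $|z|\le n$,
\[
 T_n(z)=\sum_{k\le K}u_k\cdot H(x_k-z)+O(\sqrt r\log n).
\]
\end{lemma}

\begin{proof}
Let $T^*=\max_zT_n(z)$. For $f_j=G(\cdot-z)$ we have
\[
 \sum_{j<n}a_j^2\le CT^*\sum_{x\in A_n}(1+|x-z|)^{2-2d}\le CT^*\log n .
\]
Summing \eqref{eq:dynkin} over $j<n$ and using \eqref{eq:green} and Lemma~\ref{lem:noise} gives the formula with error $O(\sqrt{T^*}\log n)$. The main term is $O(r)$ by \eqref{eq:sum}. So $T^*\le Cr+C\sqrt{T^*}\log n$, and hence $T^*\le Cr$.
\end{proof}

\begin{proposition}[Shape from a slow centre]\label{prop:shape}
Let $0<\delta\le1/(2d)$. Under either rule, almost surely on the event that $|m_k|\le k^{(1-\delta)/d}$ for all large $k$, the conclusions of Theorem~\ref{thm:main}(i) hold.
\end{proposition}

\begin{proof}
For a finite set $B\subset\Z^d$ put $\Psi_B(z)=\sum_{x\in B}\bn(x)\cdot H(x-z)$. For large $n$, all centres up to time $n$ have norm at most $Cr^{1-\delta}$. So $|u_k-\bn(x_k)|\le Cr^{1-\delta}/(1+|x_k|)$ for $k\le K$. We also have
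\begin{equation}\label{eq:young}
 (1+|x|)^{-1}(1+|x-z|)^{1-d}\le(1+|x|)^{-d}+(1+|x-z|)^{-d}.
\end{equation}
Lemma~\ref{lem:local} therefore gives
\begin{equation}\label{eq:field}
 T_n(z)=\Psi_{A_n}(z)+O(r^{1-\delta}\log n),\qquad |z|\le n .
\end{equation}

Let $z_0$ be a site of minimal norm outside $A_n$, and put $s=|z_0|$. Then $D_s\subset A_n$, so $s\le Cr$. We first check that
\begin{equation}\label{eq:ball}
 \Psi_{D_s}(z)=2d\beta(s-|z|)_++O(r^{1-\delta}),\qquad |z|\le n .
\end{equation}
The flux of $H(\cdot-z)$ through the sphere $\{|y|=t\}$ is $2d\beta$ if $t>|z|$ and $0$ if $t<|z|$. Hence $\int_{|y|<s}\bn(y)\cdot H(y-z)\,dy=2d\beta(s-|z|)_+$. Compare this integral with the sum using unit cubes. There are $O(r^{d-1})$ cubes that meet the sphere $\{|y|=s\}$ or lie within distance $2\sqrt d$ of $0$ or $z$. By \eqref{eq:sum} and its integral analogue they contribute $O(r^{1-1/d})$. On any other cube, centred at $x$, the integrand varies by at most $C(|x|^{-d}+|x-z|^{-d})$, by \eqref{eq:young}. These errors add up to $O(\log n)$, which proves \eqref{eq:ball}.

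Let $B=A_n\setminus D_s$ and $R=\max_{j\le n}|X_j|$. By \eqref{eq:apriori}, $R\le Cr\log n$. For $x\in B$ we have $|x|\ge|z_0|$, so $x\cdot(x-z_0)\ge\frac12|x-z_0|^2$ and $|x-z_0|\le2|x|\le2R$. Thus $\bn(x)\cdot H(x-z_0)\ge cR^{1-d}$. Since $T_n(z_0)=0$, formulas \eqref{eq:field} and \eqref{eq:ball} at $z_0$ yield
\[
 \sharp B\le CR^{d-1}r^{1-\delta}\log n\le Cr^{d-\delta}(\log n)^d .
\]
In particular $v_ds^d\sim K$. By \eqref{eq:sum}, both $\sup_z|\Psi_B(z)|$ and $\Gamma_{\lceil s\rceil}$ are $O(r^{1-\delta/d}\log n)$. The first bound, with \eqref{eq:field} and \eqref{eq:ball}, gives
\[
 \sup_{z\in\Z^d}\big|T_n(z)-2d\beta(s-|z|)_+\big|=o(s),
\]
both terms being zero for $|z|>n$. The second bound, with Lemma~\ref{lem:tether}, gives $R\le s+o(s)$. Summing the local times over $|z|\le R$, we get $n\sim2d\beta v_ds^{d+1}/(d+1)$. So $s\sim r_n$, and the proposition follows.
\end{proof}

\subsection*{Step 4. Locating the centre}

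Consider rule (R$_\theta$), and put
\[
 Z_j=X_j-m_{K_j},\qquad N_j=\sum_{i<j}w_i\xi_i,\qquad V_j=\sum_{i<j}w_i^2,\qquad S_j=\sum_{i=1}^j(w_{i-1}-w_i)Z_i .
\]
Note that $Z_0=0$ and $|Z_j|\le1+|Y_j|$. The weights $w_j\le1$ are nonincreasing and comparable to $K_{j+1}^{-\theta}$, and
\begin{equation}\label{eq:dw}
 0\le w_{i-1}-w_i\le CI_iK_{i+1}^{-1-\theta}.
\end{equation}
With $g=K_{j+1}^{-\theta}$ we have $m_{K_{j+1}}-m_{K_j}=gU_j$ and $Z_{j+1}-Z_j=\xi_j-(\beta+g)U_j$. As $w_j=g/(\beta+g)$, it follows that
\[
 m_{K_{j+1}}-m_{K_j}=w_j\xi_j-w_j(Z_{j+1}-Z_j).
\]
Summation by parts gives the exact identities
\begin{equation}\label{eq:centre}
 m_{K_j}=N_j-w_jZ_j-S_j,\qquad X_j=N_j+(1-w_j)Z_j-S_j .
\end{equation}
In particular,
\begin{equation}\label{eq:XN}
 |X_j-N_j|\le2\Lambda\qquad(j\le n).
\end{equation}
The process $N$ is a martingale, and Lemma~\ref{lem:noise} gives
\begin{equation}\label{eq:N}
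 |N_{n_2}-N_{n_1}|\le C\sqrt{(1+V_{n_2}-V_{n_1})\log n}.
\end{equation}

Suppose now that $\theta\ge\theta_c$, so that $\theta\ge1/(2d)$. Applying \eqref{eq:apriori} at every large time $j$ gives $|Z_j|\le CK_j^{1/d}\log K_j$ and $K_j\ge cj^{d/(d+1)}$. The first bound, with \eqref{eq:dw} and \eqref{eq:centre}, gives
\begin{equation}\label{eq:mN}
 \max_{j\le n}|m_{K_j}-N_j|\le C\sqrt r\log n .
\end{equation}
For fixed $\theta'\in[\theta_c,\theta]$ with $\theta'<1/2$, the second bound and \eqref{eq:apriori} give
\begin{equation}\label{eq:V}
 V_n\le Cn^{1-2\theta'd/(d+1)}\le C_1K^{2/d-2(\theta'-\theta_c)} .
\end{equation}
Finitely many early terms have been absorbed here, which is possible because both right sides tend to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $\theta>\theta_c$, choose $\theta'>\theta_c$. Then \eqref{eq:N}, \eqref{eq:mN} and \eqref{eq:V} verify the hypothesis of Proposition~\ref{prop:shape} for some $\delta>0$.
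\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Let $k$ be large and put $\varrho=k^{1/d}$. Since $F_k(m_k)\le F_{k-1}(m_{k-1})+|x_k-m_{k-1}|$, estimate \eqref{eq:fat} gives $F_k(m_k)\le Ck\varrho$. So at least $k/2$ of the sites $x_1,\dots,x_k$ lie within distance $C\varrho$ of $m_k$.

Take any line through $m_k$. For a small constant $c$, at most $k/4$ of these sites lie within distance $c\varrho$ of the line. For each of the others, the second derivative of $m\mapsto|x_i-m|$ along the line is at least $c/\varrho$ as long as $|m-m_k|\le\varrho$. As $F_k$ is a sum of convex functions and is minimal at $m_k$,
\begin{equation}\label{eq:convex}
 F_k(m)-F_k(m_k)\ge c\varrho^{d-1}|m-m_k|\min(|m-m_k|,\varrho),\qquad m\in\R^d .
\end{equation}

Let $\eps>0$ be a small constant and $k<l\le(1+\eps)k$. From $F_l(m_l)\le F_l(m_k)$ and convexity of the norm,
\[
 F_k(m_l)-F_k(m_k)\le(m_l-m_k)\cdot\sum_{k<i\le l}\bn(x_i-m_k).
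\]
With \eqref{eq:convex} this gives
\begin{equation}\label{eq:move}
 c\varrho^{d-1}\min(|m_l-m_k|,\varrho)\le\Big|\sum_{k<i\le l}\bn(x_i-m_k)\Big| .
\end{equation}
The right side is at most $\eps\varrho^d$. So $h:=\max_l|m_l-m_k|$ is less than $\varrho$ if $\eps$ is small. Next, $|\bn(x_i-m_k)-u_i|\le C(1+h)/(1+|x_i-m_k|)$. By \eqref{eq:sum}, replacing $\bn(x_i-m_k)$ by $u_i$ in \eqref{eq:move} costs at most $C(1+h)\eps^{1-1/d}\varrho^{d-1}$. Finally, \eqref{eq:linear} and \eqref{eq:apriori} at the horizon $n=t_{2k}+1$ give
\[
 \beta\Big|\sum_{k<i\le l}u_i\Big|\le h+2\Lambda+2+C\sqrt{n\log n}\le C\varrho^{(d+1)/2}\log k .
\]
For small $\eps$ we conclude that $h\le C+C\varrho^{(3-d)/2}\log k\le C\sqrt\varrho\log k$. Summing along a geometric sequence of values of $k$ gives $|m_k|=O(k^{1/(2d)}\log k)$. Proposition~\ref{prop:shape} applies.
\end{proof}

\subsection*{Step 5. Recurrence at the critical point}

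Let $\theta=\theta_c$, so that $V_n\le C_1K_n^{2/d}$ for large $n$. The centre now moves on the same scale as the radius, but it is unusually quiet on infinitely many scales. This is a weak form of Chung's law of the iterated logarithm.

\begin{lemma}\label{lem:quiet}
Fix $\eps>0$. Almost surely, for infinitely many integers $k$,
\[
 \sup\{|N_j|:V_j\le C_1k^{2/d}\}\le\eps k^{1/d}.
\]
\end{lemma}

\begin{proof}
Fix $n_0$ and a large $k$. Put $v=C_1k^{2/d}$, $s=\eps k^{1/d}/2$ and $N'_j=N_j-N_{n_0}$. Let $\psi(x)=(1-|x|^2/s^2)_+$ and $f=\psi^4$. Then $f$ is $C^3$ with third derivatives $O(s^{-3})$. By \eqref{eq:cov}, the eigenvalues of $\Sigma_j$ lie in $[\frac1{2d},\frac1d]$. Hence
\[
 \operatorname{tr}(\Sigma_j\operatorname{Hess}f)\ge s^{-2}\psi^2\Big(\frac{24}d(1-\psi)-8\psi\Big)\ge-Cs^{-2}f ,
\]
where we used that the bracket is nonnegative for $\psi\le3/(d+3)$. Taylor's formula gives
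\[
 \E[f(N'_{j+1})\mid\F_j]\ge(1-Cw_j^2s^{-2})f(N'_j)-Cw_j^2s^{-3}.
\]
Let $\sigma$ be the first $j\ge n_0$ with $|N'_j|\ge s$ or $V_j>v$. Multiply by $\exp(2C(V_{j+1}-V_{n_0})/s^2)$ and sum over $n_0\le j<\sigma\wedge m$. We obtain
\[
 1\le e^{2C(v+1)/s^2}\Big(\Pp\big(|N'_{\sigma\wedge m}|<s\mid\F_{n_0}\big)+C(v+1)s^{-3}\Big).
\]
Let $m\to\infty$. For all large $k$, depending on $n_0$, the inequality of the lemma then has conditional probability at least $p(\eps)>0$, where $p(\eps)$ does not depend on $n_0$. By Fatou's lemma, it holds for infinitely many $k$ with conditional probability at least $p(\eps)$. L\'evy's zero--one law, as $n_0\to\infty$, concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix $z\in\Z^d$ and a small $\eps>0$. By Lemma~\ref{lem:quiet} and \eqref{eq:mN}, there are infinitely many $n$ such that $|m_k-z|\le3\eps r$ for all $k\le K$. Take such an $n$ and apply Lemma~\ref{lem:local}.

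The sites with $|x_k-z|<9\eps r$ contribute at least $-C\eps r$, by \eqref{eq:sum}. Every other site has $u_k\cdot\bn(x_k-z)\ge1/2$, so it contributes at least $c|x_k-z|^{1-d}$. By \eqref{eq:fat}, at least $K/2$ visited sites lie within distance $Cr$ of $z$. For small $\eps$, at least $K/4$ of them are of the second kind. Therefore $T_n(z)\ge cr-C\eps r-o(r)$, with $c,C$ independent of $\eps$. For small $\eps$ this tends to infinity.
\end{proof}

\subsection*{Step 6. The transient phase}

Let $d\ge3$ and $0\le\theta<\theta_c$. Write $a\preceq b$ if $a\le C(\log n)^Cb$. Put
\[
 \rho=K^{2\theta/(d-1)},\qquad\text{so that}\quad 1\le\rho\le r .
\]
For $k$ a power of two, the \emph{epoch} $E_k$ is the time interval $[t_k,t_{2k})$. It contains $k$ discoveries, and $w_j$ is comparable to $k^{-\theta}$ on it.

We need two estimates on $N$. By \eqref{eq:cov}, $\operatorname{tr}\Sigma_j\ge8/9$ and all eigenvalues of $\Sigma_j$ are at most $1/3$. First, $|N_j-x|^2-\frac89V_j$ is a submartingale. So if $\sigma$ is a stopping time, $s\ge1$, and $\sigma'$ is the first $j\ge\sigma$ with $|N_j-x|\ge s$, then
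\begin{equation}\label{eq:exit}
 \E[V_{\sigma'}-V_\sigma\mid\F_\sigma]\le Cs^2 .
\end{equation}
Second, we use the trace criterion of \cite{PPS}. For $f(y)=|y|^{-1/2}$,
\[
 \operatorname{tr}(\Sigma_j\operatorname{Hess}f)\le\tfrac12|y|^{-5/2}\big(\tfrac56-\tfrac89\big)<0,
\]
and the third derivatives of $f$ are $O(|y|^{-7/2})$. So $f(N_j-x)$ is a supermartingale as long as $|N_j-x|$ exceeds a constant $s_0\ge1$. For $s\ge s_0$ this gives
\begin{equation}\label{eq:return}
 \Pp\big(|N_j-x|\le s\text{ for some }j\ge\sigma\mid\F_\sigma\big)\le\big(s/|N_\sigma-x|\big)^{1/2}.
\end{equation}

\begin{lemma}[Visits of $N$ to a ball]\label{lem:visits}
Almost surely, the following holds for all large $n$. For every power of two $k\le n$, every $x\in\Z^d$ with $|x|\le2n$ and every integer $s\in[s_0,n^2]$, the set $\{j\in E_k:|N_j-x|\le s\}$ is covered by $C\log n$ intervals of length at most $Cs^2k^{2\theta}$.
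\end{lemma}

\begin{proof}
Let $\ell=\lceil C_2s^2k^{2\theta}\rceil$, with $C_2$ large. Let $\sigma_1$ be the first element of the set, and $\sigma_{i+1}$ its first element not smaller than $\sigma_i+\ell$. If $\sigma_{i+1}<\infty$, then $[\sigma_i,\sigma_i+\ell]\subset E_k$, so $V$ grows by at least $cC_2s^2$ on this interval. Either $N$ stays within distance $16s$ of $x$ during the interval, or it reaches distance $16s$ and later returns to distance at most $s$. By \eqref{eq:exit} and \eqref{eq:return}, each alternative has conditional probability at most $1/4$. So $\Pp(\sigma_{i+1}<\infty)\le2^{-i}$. A union bound and the Borel--Cantelli lemma conclude.
\end{proof}

The next lemma gives both the upper and the lower bound on the width of the range.

\begin{lemma}[Covering the discoveries]\label{lem:cover}
Let $W\subset E_k$ be a window with $J=J(W)\ge1$, and let $y\ge(|W|+\Lambda^2)/J$. Then
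\[
 J\preceq y^d+|W|\,k^{-2\theta}y^{d-2}.
\]
\end{lemma}

\begin{proof}
Note that $y\ge1$. By \eqref{eq:virial}, $\sum_{j\in W}I_j|Z_j|\preceq yJ$. So at least half of the discoveries in $W$ occur at times $j$ with $|Z_j|\preceq y$. By \eqref{eq:dw}, the oscillation of $S_j$ over $W$ is $\preceq yJ/k\le y$. Cut $W$ into at most $1+|W|/(y^2k^{2\theta})$ intervals of length at most $\lceil y^2k^{2\theta}\rceil$. By \eqref{eq:N}, the oscillation of $N$ on each of them is $\preceq y$. The second identity in \eqref{eq:centre} now shows that at least $J/2$ distinct sites are covered by $1+|W|/(y^2k^{2\theta})$ balls of radius $\preceq y$.
\end{proof}

\begin{proposition}[Width of the range]\label{prop:width}
We have $\Lambda\preceq\rho$ and $K\rho\preceq n\preceq K\rho$.
\end{proposition}

\begin{proof}
Put $L=\max(\Lambda,\rho)$. We claim that for $x\in\Z^d$ with $|x|\le2n$, and for $L\le s\le6n$,
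\begin{equation}\label{eq:density}
 \sharp\{z\in A_n:|z-x|\le s\}\preceq s^2\rho^{d-2}.
\end{equation}
By \eqref{eq:XN}, these sites were discovered at times $j$ with $|N_j-x|\le3s$. By Lemma~\ref{lem:visits}, such times are covered by $O(\log^2n)$ windows $W$. Each lies in an epoch $E_k$ with $k\le K$ and satisfies $|W|\le Cs^2k^{2\theta}\le Cs^2\rho^{d-1}$. Suppose one of them has $J(W)\ge s^2\rho^{d-2}$. Then Lemma~\ref{lem:cover} applies with $y=C\rho$ and gives $J(W)\preceq\rho^d+s^2\rho^{d-2}\preceq s^2\rho^{d-2}$. This proves \eqref{eq:density}.

We now bound $\Gamma_0$. Points $x$ with $|x|>2n$ give a sum of at most $1$. For the other points, use \eqref{eq:sum} and \eqref{eq:density} within distance $L$ of $x$, and use \eqref{eq:density} on dyadic shells beyond. Since $d\ge3$ and $L\ge\rho$,
\[
 \Gamma_0\preceq(L^2\rho^{d-2})^{1/d}+\sum_{\substack{s=2^iL\le6n\\ i\ge0}}s^{3-d}\rho^{d-2}\preceq L^{2/d}\rho^{1-2/d}.
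\]
Lemma~\ref{lem:tether} then gives $L\preceq L^{2/d}\rho^{1-2/d}$. As $2/d<1$, we get $L\preceq\rho$, and therefore $\Gamma_0\preceq\rho$. Lemma~\ref{lem:rate} with $W=[0,n)$ yields $n\preceq K\rho+\rho^2\preceq K\rho$.

For the reverse bound, let $k$ be the power of two in $(K/4,K/2]$, and take $W=E_k$. Then $J(W)=k$. By \eqref{eq:apriori} and $d\ge3$, we have $\Lambda^2\le k\le|W|$ for large $n$. Lemma~\ref{lem:cover} with $y=2|W|/k$ gives $k\preceq y^d+k^{1-2\theta}y^{d-1}$. So $\min(k^{1/d},k^{2\theta/(d-1)})\preceq y$, that is, $\rho\preceq y$. Hence $K\rho\preceq|W|\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Proposition~\ref{prop:width} says that $n=K_n^{1+2\theta/(d-1)}n^{o(1)}$. Thus $K_n=n^{\alpha+o(1)}$ and $\Lambda\le n^{1-\alpha+o(1)}$. Since $1-2\theta\alpha=2\nu>0$,
\[
 V_n=\sum_{1\le j<n}j^{-2\theta\alpha+o(1)}+O(1)=n^{2\nu+o(1)} .
\]
By \eqref{eq:N}, $|N_n|\le n^{\nu+o(1)}$.

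For the lower bound, fix a small $\eps>0$ and let $v$ be a large power of two. Let $\sigma$ be the first time at which $|N_j|\ge v^{1/2-\eps}$. By \eqref{eq:exit}, $\Pp(V_\sigma\ge v)\le Cv^{-2\eps}$. By \eqref{eq:return}, the probability that $|N_j|\le v^{1/2-2\eps}$ at some time $j\ge\sigma$ is at most $v^{-\eps/2}$. Both bounds are summable in $v$. So almost surely, for all large $v$, we have $|N_n|>v^{1/2-2\eps}$ whenever $V_n\ge v$. As $\eps$ is arbitrary, $|N_n|=n^{\nu+o(1)}$.

Finally, the inequality $1-\alpha<\nu$ is equivalent to $\theta<\theta_c$. So \eqref{eq:XN} gives $|X_n|=n^{\nu+o(1)}$, and in particular the walk is transient.
\end{proof}

\end{document}
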